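\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand\Out{\mathsf{Out}}
\DeclareMathOperator\IA{IA}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\br{br}
\DeclareMathOperator\tr{tr}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\h{\mathcal H}
\newcommand\M{\mathcal M}
\newcommand\X{\mathcal X}
\newcommand\bdy\partial

\title{Relatively irreducible subgroups of $\Out(F_n)$\\ via Whitehead graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Handel and Mosher proved that a finitely generated subgroup of $\IA_n(\Z/3)$ which is irreducible relative to a multi-edge extension of free factor systems contains a relatively fully irreducible element. We give a short proof that needs no finite generation. It rests on Whitehead's cut vertex argument and the maximum principle. It uses no weak attraction theory, Kolchin theorem, $\mathbb R$-trees or hyperbolic complexes.
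\end{abstract}

\subsection*{Statements of results}

Let $\IA_n(\Z/3)$ be the kernel of the action of $\Out(F_n)$ on $H_1(F_n;\Z/3)$. A proper extension $\F\sqsubset\F'$ of free factor systems is \emph{multi-edge} if it cannot be realized by two subgraphs of a marked graph that differ by one edge. A subgroup preserving $\F$ and $\F'$ is \emph{irreducible} relative to the extension if it preserves no free factor system strictly between them. An element is \emph{fully irreducible} if none of its positive powers preserves such a system. We prove the main theorem of \cite{HM4} in the following form.

\begin{description}
\item[Theorem C.] If $\h<\IA_n(\Z/3)$ preserves a multi-edge extension $\F\sqsubset\F'$ and is irreducible relative to it, then some $\phi\in\h$ is fully irreducible relative to $\F\sqsubset\F'$.
\end{description}
As in \cite{HM4}, this follows from the case $\F'=\{[F_n]\}$, where one can also control the repelling lamination of $\phi$.
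\begin{description}
\item[Theorem I.] If $\h<\IA_n(\Z/3)$ preserves a multi-edge extension $\F\sqsubset\{[F_n]\}$ and is irreducible relative to it, then some $\phi\in\h$ is fully irreducible relative to it. Moreover, let $\theta\in\h$, let $\Lambda^-_\theta$ be an attracting lamination of $\theta^{-1}$ not carried by $\F$, and let $U$ be a weak neighborhood of a generic leaf of $\Lambda^-_\theta$. Then $\phi$ can be chosen so that $U$ contains the generic leaves of $\Lambda^-_\phi$, the unique attracting lamination of $\phi^{-1}$ not carried by $\F$.
\end{description}

In \cite{HM4} it is assumed that $\h$ is finitely generated, or that one of its elements has a lamination carried by $\F'$ but not by $\F$. The ``moreover'' clause there has a further hypothesis on geometricity. We need none of these hypotheses. The supplementary Theorem~J of \cite{HM4} is not treated here.

The original proof depends on the geometric models, the relative Kolchin theorem and the weak attraction theory of Parts I--III of \cite{HM}. A second proof is due to Horbez \cite{Ho} when $\F=\emptyset$, and to Guirardel and Horbez \cite{GH2} in general; they were the first to remove finite generation. That proof depends on the hyperbolicity of the relative free factor graph, the description of its boundary by arational trees, and the structure of the stabilizers of those trees. The proof below quotes only basic facts on free factor systems and train tracks (Section~\ref{SectionLines} and Fact~\ref{FactTT}), conjugacy separability of free groups, and Strassmann's theorem on $p$-adic power series.

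\subsection*{Outline and contents.}

\textbf{Sections~\ref{SectionLines}--\ref{SectionEnding}. Unfolding.} We work in a compact space of \emph{thin} laminations, which contains all limits of proper free factors. Whitehead's argument shows that a thin lamination either determines a canonical finite set of free factor systems, or contains a unique minimal filling sublamination. We call the latter an \emph{ending lamination}.

\smallskip\textbf{Section~\ref{SectionFlaring}. The flaring argument.} An ending lamination is \emph{arational} if adding a nonperipheral free factor to it always destroys thinness. Suppose that $\phi_i$ and $\phi_i^{-1}$ tend to distinct arational laminations. Then for large $i$ the size of every intermediate free factor system is increased by $\phi_i$ or by $\phi_i^{-1}$, and so none is periodic.

\smallskip\textbf{Sections~\ref{SectionSingle} and~\ref{SectionMain}. The two cases.} If $\h$ has no finite orbit of ending laminations, the maximum principle produces such a sequence $\phi_i$. If $\h$ fixes an ending lamination and has no fully irreducible element, we find an invariant free factor system by following leaves until they return.

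\smallskip\textbf{Sources of the methods.} Playing a stationary measure against canonical finite sets is the idea of Kaimanovich and Masur \cite{KM}, brought to this problem by Horbez \cite{Ho}. The cut vertex argument is due to Whitehead \cite{Wh} and Stallings \cite{St}. It was adapted to free products in \cite{GH1} and applied to attracting laminations in \cite{AK,Pa}. Our use of long edges follows the filling lemma of \cite{HM4}. Bridges are a form of the operator $f_{\#\#}$ used there, and are close to Guirardel's core \cite{Gu}. Flaring is modelled on \cite{BFH1}, and Lemma~\ref{LemmaSurvive} on Kobayashi's argument for surfaces \cite{Ko}. The word ``arational'' is borrowed from Reynolds \cite{Re}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Thin laminations}

\subsection{Lines, boxes and bridges}\label{SectionLines}

Fix a multi-edge extension $\F\sqsubset\{[F_n]\}$, and let $\Out(F_n;\F)$ be the stabilizer of $\F$. The subgroups $G$ with $[G]\in\F$ are called \emph{peripheral}. A \emph{system} is a free factor system $\A$ with $\F\sqsubset\A$. It is \emph{proper} if $\A\ne\{[F_n]\}$, and \emph{intermediate} if also $\A\ne\F$. A \emph{line} is an unordered pair of distinct points of $\bdy F_n$. It is \emph{carried} by $\A$ if it lies in $\bdy A$ for some $A$ with $[A]\in\A$. Chains of systems have bounded length, and every set of lines is carried by a smallest system, its \emph{support} \cite[Section~2.6]{BFH2}. A set of lines \emph{fills} if its support is $\{[F_n]\}$.

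A \emph{splitting} $S$ is a minimal simplicial $F_n$-tree, not a point, with trivial edge stabilizers and with all peripheral subgroups elliptic. Its nontrivial vertex stabilizers $G_v$ form a proper system $\E(S)$, and every proper system arises in this way. If $\E(S)=\F$ then $S$ is a \emph{Grushko tree}. Every splitting is a collapse of a Grushko tree, and has at most $3n$ orbits of \emph{natural} edges, the edges that remain when vertices of valence two are erased. The multi-edge hypothesis says that $\E(S)$ is intermediate whenever $S$ has one orbit of edges.

Each edge of $S$ divides $\bdy F_n$ into two clopen \emph{half-spaces}. A line \emph{crosses} the edge if it has one end in each. The edges crossed by a line form a path in $S$, which is empty exactly when $\E(S)$ carries the line. \emph{From now on we discard the lines carried by $\F$.} Fix a Grushko tree $T$ without vertices of valence two, and call a line \emph{finite} or \emph{bi-infinite} if its path in $T$ is so. These properties do not depend on $T$.

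A \emph{box} $[P,Q]$ is the set of pairs with one point in $P$ and one in $Q$, where $P,Q\subset\bdy F_n$ are disjoint nonempty clopen sets and no such pair is carried by $\F$. Boxes form a basis of compact open sets for the space of lines. The lines containing a nontrivial finite edge path $\alpha$ of a splitting form a box $[\alpha]$. Two lines that share a long path centered at a given edge of $T$ are close. In particular the subpaths of a bi-infinite line give a neighborhood basis of that line.

The \emph{bridge} of a box $b=[P,Q]$ in $S$ is the finite, possibly empty, path of edges crossed by every line of $b$. These are the edges that separate $P$ from $Q$. Smaller boxes have larger bridges. The bridge of a path $\alpha\subset T$ means that of $[\alpha]$, and $\br_S(\alpha)$ is its length. In $T$ itself the bridge of $\alpha$ is $\alpha$. We have:
\begin{itemize}
\item[$(*)$] Disjoint subpaths in $T$ of one line have edge-disjoint bridges in $S$.
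\end{itemize}
Indeed, write their boxes in order along the line as $[P_1,Q_1]$ and $[P_2,Q_2]$. Then $P_2$ contains $P_1$ and meets $Q_1$, so an edge separating $P_1$ from $Q_1$ has points of $P_2$ on both sides.

A \emph{lamination} is a nonempty, closed, $F_n$-invariant set of lines, called its \emph{leaves}. Every line has a translate crossing one of finitely many edges of $T$. By compactness, every lamination therefore contains a minimal one, and the paths in $T$ shared by two disjoint laminations have bounded length. The laminations form a compact metrizable space in the Chabauty topology, which is generated by declaring ``$L$ meets $b$'' to be a clopen condition for each box $b$. In particular, \emph{being carried by a given system is a clopen condition}.

A \emph{class} $c$ is a conjugacy class that is not elliptic in $T$, and $|c|_S$ is its translation length in $S$. We also regard $c$ as the lamination consisting of its axes, which are the \emph{periodic} lines. The class is \emph{simple} if it does not fill.

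\begin{lemma}\label{LemmaDomain}
Suppose that classes $c_i$ converge to a lamination having a nonperiodic leaf $\ell$ that crosses infinitely many edges of $S$. Then $|c_i|_S\to\infty$, and for large $i$ any given finite subpath of $\ell$ in $S$ lies in a fundamental domain of an axis of $c_i$.
\end{lemma}

\begin{proof}
Some edge $e$ is crossed by infinitely many translates of $\ell$. Hence the number of axes of $c_i$ crossing $e$ tends to infinity, and this number is at most $|c_i|_S$. The second claim follows because containing a finite path is an open condition.
\end{proof}

A lamination is \emph{diffuse} if it is minimal and has no finite or periodic leaf. A \emph{leaf segment} is a nontrivial finite subpath of a leaf in $T$.

\begin{lemma}\label{LemmaDiffuse}
Let $\Lambda$ be diffuse.
\begin{enumerate}
\item Each leaf segment has a translate in every sufficiently long leaf segment.
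\item Each box meeting $\Lambda$ contains $[\beta]$ for some leaf segment $\beta$. It also contains infinitely many translates of one leaf, no two with a common end.
\item Let $S_N$ be splittings such that, for each edge of $S_N$, the leaves crossing it share a path of length $N$ in $T$. Then each box meeting $\Lambda$ has empty bridge in $S_N$ for large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that leaf segments $\alpha_j$ with lengths tending to infinity contain no translate of $\beta$. We may assume that they have a common central edge and lie on leaves converging to a leaf $\ell$. By minimality $\ell$ contains a translate of $\beta$. Then so does $\alpha_j$ for large $j$, a contradiction.

(2) By (1) every leaf segment extends in both directions, so there is a bi-infinite leaf $\ell$. Its translates are dense, which gives $\beta$. By (1) again, $\ell$ contains infinitely many coherently oriented translates $\gamma_j\beta$, and $\gamma_j^{-1}\ell\in[\beta]$. If two of these leaves had a common end then some $\gamma\ne1$ would fix an end of $\ell$, and the axis of $\gamma$ would be a leaf.

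(3) By (2) the box contains two leaves whose overlap in $T$ is finite. For large $N$ they cross no common edge of $S_N$.
\end{proof}

\begin{definition}
A lamination is \emph{thin} if, for any finitely many boxes that meet it, there is a splitting in which all of these boxes have empty bridge. Let $\X$ be the space of thin laminations.
\end{definition}

Thinness passes to sublaminations and to limits, so $\X$ is a compact $\Out(F_n;\F)$-space. A lamination that does not fill is thin, since it crosses no edge of some splitting.

\subsection{Unfolding at a cut}\label{SectionUnfolding}

Let $L$ be a lamination and $v$ a vertex of a Grushko tree. The edges at $v$ are called \emph{directions}. For a set $D$ of directions, let $\Sh(D)$ be the union of their half-spaces facing away from $v$. The half-spaces of all the directions partition $\bdy F_n-\bdy G_v$. The \emph{Whitehead graph} $W_v$ has the directions as vertices, two being adjacent if some leaf crosses both. The group $G_v$ acts freely on the directions, with finitely many orbits. Hence a component of $W_v$ is infinite if and only if its stabilizer is nontrivial.

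\begin{lemma}\label{LemmaFill}
\begin{enumerate}
\item If $D\ne W_v$ is a finite component of $W_v$, then $\Sh(D)$ is a half-space of a one-edge splitting.
\item If $L$ fills and $D$ is a finite, nonempty, proper set of directions at $v$, then some leaf has exactly one end in $\Sh(D)$. In particular $W_v$ is connected if $G_v=1$.
\item If $L$ is diffuse and fills, and $G_v\ne1$, then all components of $W_v$ are infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $G_v$-translates of $D$ are disjoint, so we can equivariantly pull $D$ away from $v$ along a new edge. Collapse the old edges.

(2) Otherwise $D$ is a union of components. No leaf crosses an edge of the splitting that (1) associates to one of them, so $L$ does not fill.

(3) If $D$ is a finite component, no bi-infinite leaf has exactly one end in $\Sh(D)$. These leaves are dense, so this contradicts (2).
\end{proof}

A \emph{triple} $(v,x,D)$ consists of a vertex $v$, a direction $x$ at $v$, and a finite nonempty set $D$ of other directions at $v$, such that $Q=\bdy F_n-\Sh(D\cup\{x\})$ is nonempty. Its \emph{box} is $[\Sh(D),Q]$. The triple is a \emph{cut} of $L$ if its box misses $L$. This says that a leaf entering $v$ through $D$ must leave through $D\cup\{x\}$.

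\begin{lemma}\label{LemmaUnfold}
Suppose that $L$ fills and has a cut in a Grushko tree $T'$. Then there are a Grushko tree $T''$ with one more orbit of edges and an equivariant simplicial map $T''\to T'$ that is injective on every leaf.
\end{lemma}

\begin{proof}
Let $(v,x,D)$ be the cut. We may assume that $D$ is a single component of $W_v-x$. By Lemma~\ref{LemmaFill}(2), $x$ has a neighbor in $D$.

We claim that $D\cap gD=\emptyset$ and $x\notin gD$ for $1\ne g\in G_v$. If both $gx\in D$ and $x\in gD$, then $D\cup gD$ violates Lemma~\ref{LemmaFill}(2). So in proving disjointness we may assume $gx\notin D$, after inverting $g$ if necessary. The connected set $D$ is then contained in, or disjoint from, the component $gD$ of $W_v-gx$. Containment would give $D=gD$, which is impossible for finite $D$. This proves disjointness. Now $x$ has a neighbor in $D$. If $x\in gD$, that neighbor must be $gx$, which is the case already excluded. This proves the claim.

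Equivariantly, move the directions of $D$ from $v$ to a new vertex $v'$, and then join $v'$ to the far endpoint of $x$ by a new edge $x'$. Call the result $T''$. Folding each translate of $x'$ onto the corresponding translate of $x$ recovers $T'$. Each of these folds identifies two distinct vertices, and so is a homotopy equivalence. Thus $T''$ is a tree. It has no vertex of valence one and has the same vertex stabilizers as $T'$. The half-spaces of $x'$ and $x$ facing away from their common endpoint are $\Sh(D)$ and $Q$, so no leaf crosses both edges.
\end{proof}

Call a clopen set $P\subset\bdy F_n$ \emph{adapted} if the boundary of each peripheral subgroup lies in $P$ or in its complement $P^c$. Half-spaces of splittings are adapted.

\begin{lemma}\label{LemmaInnermost}
Let $P$ be adapted, and let $Y$ be a half-space of a Grushko tree that meets both $P$ and $P^c$. Then there is a triple for which one of $\Sh(D)$, $Q$ lies in $Y\cap P$ and the other lies in $Y\cap P^c$.
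\end{lemma}

\begin{proof}
Move into $Y$ one edge at a time, for as long as the half-space ahead can be kept meeting both $P$ and $P^c$. This stops, because the half-spaces along a ray shrink to a point and $P$ is clopen. Let $x$ be the last edge crossed and $v$ the vertex reached. The half-space of every other direction at $v$ lies in $P$ or in $P^c$. By symmetry assume $\bdy G_v\subset P^c$, and let $D$ consist of those other directions whose half-spaces lie in $P$. It is finite by compactness.
\end{proof}

For a peripheral subgroup $G$, a \emph{$G$-piece} of $L$ is a nonempty adapted set $P$, disjoint from $\bdy G$, such that each leaf with exactly one end in $P$ has its other end in $\bdy G$. A \emph{minimal piece} is a set that is minimal among the $G$-pieces for some $G$. This definition involves no choice of tree.

\begin{proposition}[Unfolding alternative]\label{PropAlternative}
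If $L$ is thin and fills, then one of the following holds.
\begin{itemize}
\item[(a)] In some Grushko tree, some $W_v$ with $G_v\ne1$ has a finite component. The minimal pieces of $L$ are exactly the sets $\Sh(D)$ for such components $D$ in that tree.
\item[(b)] There are a proper system $\B$ and splittings $S_N$ with $\E(S_N)=\B$ such that, for each edge of $S_N$, the leaves crossing it share a path of length $N$ in $T$. The system $\B$ carries every finite or periodic leaf, and all but finitely many minimal sublaminations of $L$.
\end{itemize}
\end{proposition}

\begin{proof}
Starting from $T_0=T$, apply Lemma~\ref{LemmaUnfold} as often as possible.

\smallskip\textbf{Case 1: The process stops,} at a tree in which $L$ has no cut. Let $P$ be a $G_v$-piece. If the half-space of some direction at $v$ met both $P$ and $P^c$, then the triple given by Lemma~\ref{LemmaInnermost} would be a cut. So $P=\Sh(D)$ for a finite set $D$ of directions at $v$. Such a set is a $G_v$-piece exactly when $D$ is a union of components of $W_v$. This identifies the minimal pieces.

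It remains to find a finite component, so suppose there is none. When $G_v\ne1$, take one direction $d$ from each orbit and a path in $W_v$ from $d$ to some $gd\ne d$. The translates of these paths form a locally finite subgraph $W'_v$ that contains every direction and has only infinite components. Make these choices equivariantly. Call a triple \emph{small} if $G_v=1$, or if $D$ is a union of components of $W'_v-x$. Each finite component of $W'_v-x$ contains one of the finitely many neighbors of $x$. Hence there are finitely many orbits of small triples.

The boxes of small triples meet $L$, since there is no cut. So do the boxes of the two-edge paths given by the edges of the graphs $W'_v$. By thinness, all of these boxes have empty bridge in some splitting $S$. Apply Lemma~\ref{LemmaInnermost} to a half-space $P$ of $S$, taking for $Y$ the complement of a half-space properly contained in $P$. The box of the resulting triple has nonempty bridge in $S$, as do all smaller boxes. So, if $G_v\ne1$, no edge of $W'_v$ joins $D$ to a direction outside $D\cup\{x\}$. The triple is therefore small, contradicting the choice of $S$. This proves (a).

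\smallskip\textbf{Case 2: There is an infinite sequence} $\cdots\to T_1\to T_0$. The number of orbits of edges tends to infinity, while there are at most $3n$ orbits of natural edges. After passing to a subsequence and reindexing, each natural edge of $T_N$ is either \emph{short}, with length bounded independently of $N$, or \emph{long}, with length at least $N$. Some are long. Let $S_N$ be the splitting whose edges are the long natural edges, the short ones being collapsed.

A leaf that enters a natural edge crosses all of it, and the map $T_N\to T$ is injective on leaves. This gives the shared paths of length $N$. The length of a finite leaf, and the period of a periodic leaf, are the same in every $T_N$. Hence such a leaf crosses no edge of $S_N$ for large $N$.

We show that $\E(S_N)$ is eventually constant. A vertex stabilizer of $S_N$ acts on a subtree of $T_N$ with boundedly many orbits of edges. So it is generated by elements that move some vertex by at most a uniform constant $K$. Let $N>M>3K$, and let $y$ be the image of that vertex in $T_M$. The generators move $y$ by at most $K$. If $y$ is within $K$ of a subtree that collapses to a vertex of $S_M$, they preserve that subtree. Otherwise they preserve the long edge containing $y$, and are trivial. Thus $\E(S_N)\sqsubset\E(S_M)$, and the sequence stabilizes at some $\B$. Discard the earlier terms.

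Finally, given $3n+1$ minimal sublaminations not carried by $\B$, two of them cross a common edge of $S_N$ for infinitely many $N$. Those two are not disjoint, so they are equal. This proves (b).
\end{proof}

\subsection{Finding ending laminations}\label{SectionEnding}

\begin{definition}
An \emph{ending lamination} is a lamination $\Lambda$ that is diffuse, thin and filling. A proper system is \emph{compatible} with $\Lambda$ if the union of $\Lambda$ with all lines carried by the system is thin. An ending lamination is \emph{arational} if $\F$ is the only system compatible with it.
\end{definition}

\begin{corollary}\label{CorCompatible}
Suppose that a thin lamination $L$ contains an ending lamination $\Lambda$. Then $L$ satisfies Proposition~\ref{PropAlternative}(b). The system $\B$ is compatible with $\Lambda$ and carries every sublamination of $L$ that is disjoint from $\Lambda$. In particular $L$ contains no other ending lamination.
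\end{corollary}

\begin{proof}
Lemma~\ref{LemmaFill}(3) rules out (a). By Lemma~\ref{LemmaDiffuse}(3), the splittings $S_N$ show that $\B$ is compatible. Since $\Lambda$ fills, it crosses every edge of $S_N$. A sublamination disjoint from $\Lambda$ therefore crosses none when $N$ is large.
\end{proof}

\begin{corollary}\label{CorCanonical}
There is an $\Out(F_n;\F)$-equivariant Borel map assigning to each $L\in\X$ a finite set $\D(L)$ of intermediate systems, such that $L$ contains an ending lamination whenever $\D(L)=\emptyset$.
\end{corollary}

\begin{proof}
Consider the systems $\E(S)$, where $S$ is a one-edge splitting having a minimal piece of $L$ as a half-space. Let $\D_1(L)$ be the set of these systems if it is finite, and the empty set otherwise. A half-space of a one-edge splitting determines $\E(S)$, so by Lemma~\ref{LemmaFill}(1) we have $\D_1(L)\ne\emptyset$ in case (a) of Proposition~\ref{PropAlternative}.

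Let $\M(L)$ be the set of minimal elements among the proper systems that carry a leaf of $L$. Each is the support of a minimal sublamination. If $\M(L)$ is finite, put $\D_2(L)=\M(L)$. Otherwise the chain condition gives a smallest system $\A$ that contains all but finitely many members of $\M(L)$. In that case put $\D_2(L)=\{\A\}$ if $\A$ is proper, and $\D_2(L)=\emptyset$ if not.

Let $\D=\D_1\cup\D_2$. It is equivariant. It is Borel because it is defined from the countably many closed conditions ``$P$ is a $G$-piece of $L$'' and ``$\A$ carries a leaf of $L$''. Suppose $\D(L)=\emptyset$. Then $L$ fills, since otherwise $\D_2(L)\ne\emptyset$. So case (b) holds, and $\B$ contains all but finitely many members of $\M(L)$. This forces $\M(L)=\emptyset$. Hence any minimal sublamination of $L$ fills, and by (b) it is diffuse.
\end{proof}

\subsection{The flaring argument}\label{SectionFlaring}

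The goal of this section is the following criterion.

\begin{proposition}[Flaring]\label{PropFlaring}
Let $\Lambda^+\ne\Lambda^-$ be arational and let $\phi_i\in\Out(F_n;\F)$. Suppose there are classes $c^+,c^-$ such that $\phi_i(c^+)$ and $\phi_i^{-1}(c^-)$ converge to laminations containing $\Lambda^+$ and $\Lambda^-$ respectively. Then $\phi_i$ is fully irreducible for all large $i$.
\end{proposition}

We need two lemmas about an arational lamination $\Lambda$. Say that a class \emph{avoids} a path in $T$ if none of its axes contains that path.

\begin{lemma}\label{LemmaSurvive}
For each leaf segment $\beta$ of $\Lambda$ there is a leaf segment with nonempty bridge in every splitting in which some class avoiding $\beta$ is elliptic.
\end{lemma}

\begin{proof}
Otherwise there are leaf segments $\beta_j$ with lengths tending to infinity, splittings $S_j$ with $\br_{S_j}(\beta_j)=0$, and classes $c_j$ that avoid $\beta$ and are elliptic in $S_j$. We may assume that $c_j$ converges to a lamination $M$. It misses $[\beta]$, and so is disjoint from $\Lambda$. For large $j$, a given box meeting $\Lambda$ contains a translate of $[\beta_j]$, and a given box meeting $M$ contains an axis of $c_j$. Either way the box has empty bridge in $S_j$. So $\Lambda\cup M$ is thin. By Corollary~\ref{CorCompatible} a compatible system carries $M$, contradicting arationality.
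\end{proof}

A \emph{return} of a box $b$ is an element $\gamma\in F_n$ such that $b\cap\gamma b$ contains a leaf of $\Lambda$. Let $V(b)$ be the subgroup generated by the returns.

\begin{lemma}\label{LemmaReturns}
Let $\beta$ be a leaf segment of $\Lambda$.
\begin{enumerate}
\item For each $s\in F_n$ there are returns $\sigma_1,\dots,\sigma_K$ of $[\beta]$ with the following property. For every splitting $S$ and every $x\in S$, the segment $[x,sx]$ is covered by $K$ segments, the $j$-th being a translate of $[x,\sigma_jx]$.
\item $V([\beta])$ contains a representative of a simple class.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Corollary~\ref{CorCompatible} to $L=\Lambda$. Since $\B=\F$, the splitting $T'=S_N$ is a Grushko tree. Take $N$ large. By Lemma~\ref{LemmaDiffuse}(1) we can assign to each edge $e$ of $T'$ an element $\gamma_e$, with $\gamma_{ge}=g\gamma_e$, such that every leaf crossing $e$ contains $\gamma_e\beta$. If $\F\ne\emptyset$, collapse edges of $T'$, keeping it Grushko, until every vertex stabilizer is nontrivial. Let $e_0$ be an edge with $\gamma_{e_0}=1$. Whenever $e,e'$ are adjacent in a Whitehead graph of $T'$, the element $\gamma_e^{-1}\gamma_{e'}$ is a return.

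(1) Put $x_e=\gamma_ex$, so that $[x,sx]=[x_{e_0},x_{se_0}]$. By joining $e_0$ to $se_0$ in $T'$, we see that it suffices to cover $[x_e,x_{e'}]$ when $e,e'$ share a vertex $v$. We use Lemma~\ref{LemmaFill}. If $G_v=1$, a path from $e$ to $e'$ in $W_v$ gives the cover. Otherwise take paths in $W_v$ from $e$ to $ge$ and from $e'$ to $g'e'$, where $g,g'\in G_v$ are nontrivial. These give covers of $[x_e,gx_e]$ and $[x_{e'},g'x_{e'}]$. Edge stabilizers of $S$ are trivial, so both of these segments contain the vertex fixed by $G_v$. Together they therefore cover $[x_e,x_{e'}]$. None of the choices depends on $S$ or $x$.

(2) If $\F=\emptyset$ then all Whitehead graphs are connected, so $V([\beta])=F_n$. Otherwise $V([\beta])$ contains nontrivial elements $g,g'$ fixing the two endpoints of $e_0$, namely elements that stabilize the two Whitehead components containing $e_0$. The axis of $gg'$ crosses only translates of $e_0$. Since $T'$ has at least two orbits of edges, $gg'$ is simple.
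\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropFlaring}]
Fix a basis $s_1,\dots,s_n$ of $F_n$, with word length $|\cdot|$. For a splitting $S$ and an intermediate system $\A$, define positive integers
$$\|S\|=\min_{x\text{ a vertex}}\ \max_j\, d(x,s_jx),\qquad \|\A\|=\min\{\|S\| : \A\sqsubset\E(S)\}.$$
Note that $|c|_S\le|c|\,\|S\|$.

There are leaf segments $\beta^\pm$ of $\Lambda^\pm$ such that every simple class avoids $\beta^+$ or $\beta^-$. Otherwise some limit of simple classes would contain both $\Lambda^+$ and $\Lambda^-$, contrary to Corollary~\ref{CorCompatible}.

Let $S$ be any splitting in which a class avoiding $\beta^+$ is elliptic. Lemma~\ref{LemmaSurvive} gives a leaf segment $\beta$ of $\Lambda^+$, independent of $S$, whose bridge in $S$ contains a vertex $x$. Apply Lemma~\ref{LemmaReturns}(1) to $s_1,\dots,s_n$. Choose a leaf segment $\alpha$ containing a translate of $\beta\cup\sigma\beta$ for each of the finitely many returns $\sigma$ that occur. The bridge of $\alpha$ then contains a translate of each $[x,\sigma x]$. Hence
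$$\|S\|\le K\br_S(\alpha),$$
where $K$ and $\alpha$ do not depend on $S$. Fix an integer $p>K|c^+|$. By Lemmas~\ref{LemmaDomain} and~\ref{LemmaDiffuse}(1), for large $i$ a fundamental domain of $\phi_i(c^+)$ in $T$ contains $p$ disjoint translates of $\alpha$ in its interior. By $(*)$,
$$|c^+|\,\|\phi_i^{-1}S\|\ \ge\ |\phi_i(c^+)|_S\ \ge\ p\,\br_S(\alpha)\ >\ |c^+|\,\|S\|.$$

So for large $i$ we have $\|\phi_i^{-1}\A\|>\|\A\|$ for every intermediate $\A$ that carries a class avoiding $\beta^+$. Symmetrically, $\|\phi_i\A\|>\|\A\|$ for every intermediate $\A$ that carries a class avoiding $\beta^-$. Every intermediate system is of one of these two kinds. Thus $\|\cdot\|$ has no maximum on any $\phi_i$-orbit of intermediate systems, and no such orbit is finite.
\end{proof}

\section{Iterating one automorphism}\label{SectionSingle}

\subsection{Periodic free factors and conjugacy classes}

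The first lemma is Theorem~B of \cite{HM}, and another proof is given in \cite{Gue}. To stay independent of those works we prove it by Skolem's $p$-adic method, in the form developed by Bell \cite{Be} and Poonen \cite{Po}. We write $\Z_3$ for the $3$-adic integers.

\begin{lemma}\label{LemmaPeriodicFixed}
If $\theta\in\IA_n(\Z/3)$, then every $\theta$-periodic conjugacy class of free factors is fixed by $\theta$. Hence so is every $\theta$-periodic free factor system.
\end{lemma}

\begin{proof}
Let $\Phi$ represent $\theta$ and fix $d\ge1$. Let $R$ be the ring of power series over $\Z_3$, with coefficients tending to zero, in the entries of $d\times d$ matrices $X_1,\dots,X_n$. Define $\rho_X\colon F_n\to GL_d(R)$ on a basis by $\rho_X(s_j)=I+3X_j$. Since $\theta$ is trivial on homology mod $3$, we have $\rho_X(\Phi s_j)=I+3Y_j$ with $Y_j\equiv X_j \bmod 3$. The substitution $\tau\colon X_j\mapsto Y_j$ therefore satisfies $(\tau-1)R\subset3R$, and
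$$\tr\rho_X(\Phi^kw)=\tau^k\tr\rho_X(w)=\sum_{j\ge0}\binom kj(\tau-1)^j\tr\rho_X(w).$$
The coefficient of $\binom kj$ is divisible by $3^j$, while $j!$ has valuation at most $j/2$. So for any $\rho\colon F_n\to GL_d(\Z_3)$ that is trivial mod $3$, the function $k\mapsto\tr\rho(\Phi^kw)$ is a power series whose coefficients tend to zero. By Strassmann's theorem, a nonzero series of this kind has finitely many zeros in $\Z_3$.

Now let $F_n=A*B$ with $[A]$ periodic and $B\ne1$. Let $\iota,\iota'$ be the two embeddings of $F_n$ in the double $\Gamma=B*A*B'$. Cyclically reduced words show that $\iota w$ and $\iota'w$ are conjugate if and only if $w$ is conjugate into $A$. Let $a\in A$, and let $\rho\colon\Gamma\to GL_d(\Z_3)$ be trivial mod $3$. The equation
$$\tr\rho(\iota\Phi^ka)=\tr\rho(\iota'\Phi^ka)$$
holds for infinitely many $k$, and hence for $k=1$. Integer matrices congruent to $I$ mod $3$ are Zariski dense, so for $k=1$ it holds for all complex representations of $\Gamma$, in every dimension. Nonconjugate elements of a free group remain nonconjugate in some finite quotient, where a character distinguishes them. So $\Phi(a)$ is conjugate into $A$ for every $a\in A$.

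It follows that $\Phi(A)$ fixes a vertex in a free splitting of $F_n$ whose nontrivial vertex stabilizers are the conjugates of $A$. Nested free factors of the same rank are equal, so $[\Phi(A)]=[A]$.
\end{proof}

The next lemma takes the place of finite generation. Compare the chain condition of Guirardel and Levitt \cite{GL}.

\begin{lemma}\label{LemmaFiniteSubset}
Every $\h<\Out(F_n)$ has a finite subset $\h_0$ such that a conjugacy class periodic under each element of $\h_0$ is periodic under each element of $\h$.
\end{lemma}

\begin{proof}
Let $K$ be the function field of the variety $\mathrm{Hom}(F_n,SL_2(\mathbb C))$. Choose a representative of each $\theta\in\h$, and let $K_\theta\subset K$ consist of the functions with finite orbit under it. This is a subfield containing $\mathbb C$, and it is algebraically closed in $K$. The same is true of any intersection of these fields. Choose a finite $\h_0$ that minimizes the transcendence degree of $\bigcap_{\theta\in\h_0}K_\theta$. This intersection then lies in $K_\theta$ for every $\theta\in\h$.

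In a Schottky representation only finitely many conjugacy classes have a given trace. So the conjugacy class of $w$ is $\theta$-periodic if and only if its trace function lies in $K_\theta$.
\end{proof}

\subsection{Invariant ending laminations}

We use the following standard facts. They are obtained from a relative train track map whose filtration realizes $\F$, by collapsing everything below the top stratum in the universal cover. See \cite{BH} and \cite[Sections 2.3, 2.5, 2.6, 3.1]{BFH2}.

\begin{fact}\label{FactTT}
Let $\theta\in\Out(F_n;\F)$. After replacing $\theta$ by a positive power, there is a splitting $S$ such that either $\theta S=S$ or the following holds. There are an invariant metric on $S$, constants $\lambda>1$ and $C$, and a map $f\colon S\to S$ representing $\theta$ and taking vertices to vertices, such that:
\begin{itemize}
\item each $f^k$ embeds each edge $e$, stretching it by $\lambda^k$, and $f(e)$ crosses every orbit of edges;
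\item $f([x,y])$ lies in the $C$-neighborhood of $[f(x),f(y)]$ for all $x,y\in S$.
\end{itemize}
The paths $f^k(e)$ are called \emph{$k$-tiles}. If $\theta$ is fully irreducible, then the second case holds, $S$ is a Grushko tree, and $\theta$ has exactly one attracting lamination not carried by $\F$. In $S$, a generic leaf of that lamination is a bi-infinite concatenation of $k$-tiles for every $k$, and each of its finite subpaths lies in a tile.
\end{fact}

We also recall what the definition of an attracting lamination provides \cite[Definition~3.1.5]{BFH2}. A generic leaf is birecurrent and nonperiodic, and its orbit is dense in the lamination. For some power $\theta^p$ it has an attracting neighborhood, so it is a weak limit of $\theta^{pk}(c)$ for some conjugacy class $c$.

\begin{lemma}\label{LemmaNoParabolic}
Let $\Lambda$ be an ending lamination, let $\theta\in\Out(F_n;\F)$, and let $c^\pm$ be classes. As $k\to+\infty$, the sequences $\theta^k(c^+)$ and $\theta^{-k}(c^-)$ cannot both have subsequential limits containing $\Lambda$.
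\end{lemma}

\begin{proof}
Suppose they do. After passing to further subsequences and replacing $c^\pm$ by iterates, we may replace $\theta$ by the power in Fact~\ref{FactTT}. Since $\Lambda$ fills, Lemma~\ref{LemmaDiffuse}(2) gives a leaf $\ell$ crossing infinitely many edges of $S$. By Lemma~\ref{LemmaDomain} the lengths $|\theta^k(c^+)|_S$ are unbounded, so $\theta S\ne S$.

Call a path \emph{legal} if every $f^k$ embeds it. A fundamental domain of $\theta^k(c^+)$ is a concatenation of boundedly many subpaths of tiles, and these are legal. By Lemma~\ref{LemmaDomain} the same bound applies to all finite subpaths of $\ell$. So $\ell$ contains a legal path $\alpha$ of length $\kappa+1$, where $\kappa=2C/(\lambda-1)$.

If a fundamental domain of a class $c$ contains a legal path of length $\kappa+t$ with $t>0$, then a fundamental domain of $\theta(c)$ contains one of length $\lambda(\kappa+t)-2C=\kappa+\lambda t$. For infinitely many $k$, some fundamental domain of $\theta^{-k}(c^-)$ contains $\alpha$. For these $k$ the translation length of $c^-$ is at least $\lambda^k$, which is absurd.
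\end{proof}

\begin{proposition}\label{PropInvariant}
Let $\theta\in\Out(F_n;\F)$ fix an ending lamination $\Lambda$.
\begin{enumerate}
\item Every system that is maximal among those compatible with $\Lambda$ is $\theta$-periodic.
\item If $\Lambda$ is arational and $\theta$ is not fully irreducible, then there is a box $b$ meeting $\Lambda$ such that every element of $V(b)$ has $\theta$-periodic conjugacy class.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\B\ne\F$ be such a system, and choose a finite set of classes $Z$ with support $\B$. By Lemma~\ref{LemmaNoParabolic} there is a sequence of integers $k$, tending to $+\infty$ or to $-\infty$, along which $\theta^k(Z)$ converges to a lamination $M$ disjoint from $\Lambda$. Each $\Lambda\cup\theta^k(Z)$ is thin, so $\Lambda\cup M$ is thin. By Corollary~\ref{CorCompatible} some compatible system $\B'$ carries $M$. Being carried by $\B'$ is an open condition, so $\theta^k\B\sqsubset\B'$ for infinitely many $k$. By maximality $\theta^k\B=\B'$ for all of these $k$.

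(2) Let $\A$ be a $\theta$-periodic intermediate system, and let $S$ be a splitting without vertices of valence two such that $\E(S)=\A$. The statement does not involve $T$, so we may assume that $T$ collapses onto $S$. Pick a class carried by each of the finitely many systems $\theta^k\A$. These classes are disjoint from $\Lambda$, so they all avoid some leaf segment. By Lemma~\ref{LemmaSurvive} there is a leaf segment $\beta$ with nonempty bridge in every $\theta^kS$, and hence in every $\theta^kT$, for $k\in\Z$. We take $b=[\beta]$.

Let $\Phi$ represent $\theta$. For a leaf segment $\alpha$ let $B_k(\alpha)$ be the bridge of $\Phi^k[\alpha]$ in $T$. It is a leaf segment when it is nonempty, because $\theta$ fixes $\Lambda$. By $(*)$ and Lemma~\ref{LemmaDiffuse}(1), its length tends to infinity with that of $\alpha$, uniformly in $k$.

We claim that for fixed $\alpha$ the paths $B_k(\alpha)$ lie in finitely many $F_n$-orbits. Choose a leaf segment $\omega$ so long that each $B_{-k}(\omega)$ contains a translate $g_k\alpha$. Then $\Phi^{-k}[\omega]\subset[g_k\alpha]$, that is, $[\omega]\subset\Phi^k[g_k\alpha]$. Taking bridges in $T$ gives $\Phi^k(g_k)B_k(\alpha)\subset\omega$, which proves the claim.

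Choose $\delta_k\in F_n$ such that $\delta_kB_k(\beta)$ contains an edge $e_k$ from a fixed finite set, and put $\Psi_k(\gamma)=\delta_k\Phi^k(\gamma)\delta_k^{-1}$. Let $\gamma$ be a return of $b$, and let $\alpha$ be a leaf segment containing $\beta$ and $\gamma\beta$. The path $\delta_kB_k(\alpha)$ contains both $e_k$ and $\Psi_k(\gamma)e_k$. By the claim, and because $F_n$ acts freely on edges, $\Psi_k(\gamma)$ takes finitely many values. The elements with this last property form a subgroup. That subgroup contains $V(b)$, and its elements have periodic conjugacy classes.
\end{proof}

\section{Proof of Theorem C}\label{SectionMain}

\subsection{From Theorem I to Theorem C}

This reduction is that of \cite{HM4}. By Lemma~\ref{LemmaPeriodicFixed}, $\h$ fixes each component of $\F'$. Choose a component $[F']\notin\F$. Replacing the components of $\F$ that it carries by $[F']$ gives an invariant system strictly above $\F$, which by irreducibility is $\F'$.

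The replaced components define a free factor system $\A$ of the group $F'$, and $\A\sqsubset\{[F']\}$ is multi-edge. Since $F'$ is its own normalizer, restriction defines a homomorphism $\h\to\Out(F')$. Its image acts trivially on $H_1(F';\Z/3)\subset H_1(F_n;\Z/3)$. The systems between $\F$ and $\F'$ correspond equivariantly to the free factor systems of $F'$ that contain $\A$. So Theorem~I applies to the image, and any preimage in $\h$ of the element it provides satisfies Theorem~C.

\subsection{Finding a fully irreducible element}\label{SectionFinding}

Let $\h$ and $\F$ be as in Theorem~I. By Lemma~\ref{LemmaPeriodicFixed}, \emph{$\h$ has no finite orbit of intermediate systems.}

Fix a symmetric probability measure $\mu$ on $\h$ with full support. A probability measure $\nu$ on an $\h$-space is \emph{stationary} if $\nu=\sum_g\mu(g)\,g_*\nu$. On a compact metrizable $\h$-space, every limit of the averages $\frac1N\sum_{k<N}\mu^{*k}*\delta_x$ is stationary. A function $u$ on an $\h$-set is \emph{harmonic} if $u(x)=\sum_g\mu(g)\,u(g^{-1}x)$. The maximum principle says that the set where such a function attains its supremum is invariant. In particular, a nonnegative summable harmonic function vanishes if there are no finite orbits.

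\begin{proposition}\label{PropGeneric}
Suppose that $\h$ has no finite orbit of ending laminations, and let $\nu$ be a stationary measure on $\X$. Then $\nu$-almost every $L$ contains an arational lamination.
\end{proposition}

\begin{proof}
The function $\Delta\mapsto\nu\{L:\D(L)=\Delta\}$, defined on the countable set of nonempty finite sets of intermediate systems, is summable and harmonic. So it vanishes. By Corollary~\ref{CorCanonical}, almost every $L$ contains an ending lamination $\Lambda(L)$. By Corollary~\ref{CorCompatible} and $\D_2(L)=\emptyset$, it is the only minimal sublamination of $L$. This paragraph applies to every stationary measure on $\X$.

The function $\Lambda\mapsto\nu\{L:\Lambda\subset L\}$ on ending laminations is harmonic. It is summable, because these events are disjoint by Corollary~\ref{CorCompatible}. So it also vanishes.

For $M\in\X$ put
$$u(M)=\nu\{L : L'\cup M\text{ is thin for some sublamination }L'\subset L\}.$$
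The relation between $L$ and $M$ used here is invariant, and it is closed by compactness. So $u$ is harmonic and upper semicontinuous. It therefore attains its maximum on a nonempty compact invariant set. That set carries a stationary measure, so by the first paragraph one of its points $M_0$ contains an ending lamination $\Lambda_0$. If $L'\subset L$ and $L'\cup M_0$ is thin, then $\Lambda(L)=\Lambda_0$ by Corollary~\ref{CorCompatible}. By the second paragraph $u(M_0)=0$. Hence $u=0$.

Apply this to the lines carried by each of the countably many intermediate systems. It follows that almost surely none of them is compatible with $\Lambda(L)$.
\end{proof}

\begin{proof}[Proof of Theorem I, existence of $\phi$] There are two cases.

\smallskip\textbf{Case 1: $\h$ has no finite orbit of ending laminations.} Fix a simple class $c$. Push the measures $\frac1N\sum_{k<N}\mu^{*k}$ forward to $\X\times\X$ by $g\mapsto(g(c),g^{-1}(c))$, and take a subsequential limit. The limit is supported on the closure of the image of this map. Since $\mu$ is symmetric, both of its marginals are stationary. By Proposition~\ref{PropGeneric} there are $g_i\in\h$ such that $g_i(c)$ and $g_i^{-1}(c)$ converge to laminations containing arational laminations $\Lambda$ and $\Lambda'$ respectively.

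Choose $h\in\h$ with $h\Lambda\ne\Lambda'$. Proposition~\ref{PropFlaring} applies with $\phi_i=hg_i$, $c^+=c$ and $c^-=h(c)$. So $hg_i$ is fully irreducible for large $i$.

\smallskip\textbf{Case 2: A finite index subgroup $\h'<\h$ fixes an ending lamination $\Lambda$.} The group $\h'$ fixes no intermediate system. By Proposition~\ref{PropInvariant}(1) and Lemma~\ref{LemmaPeriodicFixed}, it fixes every maximal compatible system. So $\Lambda$ is arational.

Suppose that no element of $\h'$ is fully irreducible. Let $\h_0\subset\h'$ be given by Lemma~\ref{LemmaFiniteSubset}, and for $\theta\in\h_0$ let $b_\theta$ be given by Proposition~\ref{PropInvariant}(2). If $\beta$ is a long leaf segment then $[\beta]$ lies in a translate of each $b_\theta$, so $V([\beta])$ is conjugate into each $V(b_\theta)$. By Lemma~\ref{LemmaReturns}(2), some simple class is periodic under every element of $\h_0$, and hence under every element of $\h'$. Its support is an intermediate system, and $\h'$ fixes it by Lemma~\ref{LemmaPeriodicFixed}. This is a contradiction.
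\end{proof}

\subsection{Moving the lamination into $U$}

It remains to prove the ``moreover'' clause of Theorem~I. Let $\phi\in\h$ be fully irreducible. We show that a conjugate of $\phi$ or of $\phi^{-1}$ by a power of $\theta$ has the required property. Let $\Lambda^+$ and $\Lambda^-$ be the attracting laminations of $\phi$ and $\phi^{-1}$ that are not carried by $\F$, with the lines carried by $\F$ discarded as usual.

\begin{lemma}\label{LemmaAttracting}
$\Lambda^+$ and $\Lambda^-$ are distinct ending laminations.
\end{lemma}

\begin{proof}
Pass to a power and take $f\colon S\to S$ as in Fact~\ref{FactTT}. We may take $T$ to be $S$ with its vertices of valence two erased. A leaf of $\Lambda^+$ crossing an edge $e$ of $S$ is a limit of generic leaves, each of which contains one of the finitely many $k$-tiles through $e$. So every leaf contains a $k$-tile for every $k$, and hence a translate of every tile. Thus $\Lambda^+$ is minimal and has no finite leaf. Generic leaves are not periodic, so $\Lambda^+$ is diffuse.

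It fills because its support is $\phi$-invariant and is not $\F$. The leaves crossing a given edge of $\phi^kS$ share a $k$-tile, so $\Lambda^+$ is thin by Lemma~\ref{LemmaDiffuse}(3). The same holds for $\Lambda^-$. The two are distinct by Lemma~\ref{LemmaNoParabolic}.
\end{proof}

\begin{proof}[Proof of Theorem I, concluded]
Let $\ell$ be the given generic leaf of $\Lambda^-_\theta$. It is birecurrent and not carried by $\F$, so it is bi-infinite. Hence it has a finite subpath $\alpha\subset T$ such that all lines of $[\alpha]$ represent points of $U$. Choose a negative power $\psi$ of $\theta$ and a class $c$ such that $\psi^k(c)$ converges weakly to $\ell$.

By Lemma~\ref{LemmaAttracting} and Proposition~\ref{PropInvariant}(1), both $\Lambda^+$ and $\Lambda^-$ are arational. By Corollary~\ref{CorCompatible} their union is not thin. So one of them has a leaf segment $\beta$ with nonempty bridge in $\psi^{-k}T$ for infinitely many $k>0$. After inverting $\phi$ if necessary, that one is $\Lambda^-$.

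For these $k$, apply Lemma~\ref{LemmaReturns}(1) to a representative of $c$, with $x$ on the bridge of $\beta$ in $\psi^{-k}T$. For each return $\sigma$, the segment $[x,\sigma x]$ lies on a leaf of $\Lambda^-$. Transporting by $\psi^k$, we find that a fundamental domain of $\psi^k(c)$ in $T$ is covered by $K$ leaf segments of $\psi^k\Lambda^-$, where $K$ does not depend on $k$.

By birecurrence $\ell$ contains infinitely many disjoint translates of $\alpha$. So by Lemma~\ref{LemmaDomain}, for some large $k$ as above this fundamental domain contains $2K+1$ disjoint translates of $\alpha$. One of them has no endpoint of a covering segment in its interior, and therefore lies on a leaf of $\psi^k\Lambda^-$. Every generic leaf of $\psi^k\Lambda^-$ then contains a translate of $\alpha$. The element $\psi^k\phi\psi^{-k}\in\h$ is as required.
\end{proof}

\end{document}
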